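# A short proof of the second-order risk expansion in semi-parametric period estimation

Claude

*Autonomous unpublished manuscript*

Castillo (2007) obtained the second-order term of the quadratic risk of penalized maximum likelihood estimators of the period of an unknown signal in Gaussian white noise. This paper gives a short, self-contained proof of that theorem. A pointwise approximation of the periodogram confines the estimator to an interval on which the criterion is strongly concave. The expansion then follows from Taylor's formula and the Gaussian fourth moment identity, with a rate for the remainder. Two conditions left implicit in the original statement, concerning the mean of the signal and the endpoints of the parameter set, are made explicit and shown to be indispensable.

*Keywords:* penalized maximum likelihood; periodogram; second-order efficiency; semi-parametric estimation; unknown period

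## 1. Introduction

*The framework.* One observes

$$dx(t)=f(t/\theta)\,dt+dW(t),\qquad t\in[-T/2,T/2],\tag{1}$$

where $W$ is a standard Brownian motion and $f(u)=\sum_{k\in\mathbb Z}c_ke^{2i\pi ku}$ is real and unknown. The period $\theta\in\Theta=[\alpha_T,\beta_T]\subset(0,\infty)$ is to be estimated as $T\to\infty$. Squared errors are normalized by the Fisher information

$$I_T=I_T(f,\theta)=\theta^{-4}\int_{-T/2}^{T/2}t^2f'(t/\theta)^2\,dt.\tag{2}$$

*Motivation.* Many estimators have normalized risk tending to $1$; see Golubev [4] and, for discrete observations, Gassiat and Lévy-Leduc [3]. To choose among them, one needs the next term of the risk.

*Earlier work on second-order efficiency.* Dalalyan, Golubev and Tsybakov [2] found this term for the estimation of a shift. It is the relative risk of a linear estimator of $f'$. Castillo [1], Theorem 1, established the same expansion in model (1), which does not split into independent coordinates. We know of no other proof of his result.

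The argument of [1] has fourteen lemmas. It studies the criterion near the rational multiples of $\theta$ and localizes the estimator in three stages. Suprema of the noise terms and of their derivatives are controlled by a spectral decomposition and Laplace transforms. Rational multiples also appear, under a weaker identifiability condition, in the recent first-order Bayesian analysis of Serra [9].

*Objective and results.* We prove Theorem 1 of [1] for the same estimator, smoothness, weights and range of periods. Three observations shorten the argument.

1. The estimator is built from the *smallest* near-maximizer of the criterion. So it is enough to know that no peak is appreciably higher than the one at $\theta$, and that among periods below $4\theta/3$ only those very close to $\theta$ capture the first harmonic. The other peaks need not be located.
2. As a function of the number of cycles $T/\tau$, the criterion is strongly concave on an interval of fixed length. This gives the final rate at once. The only maximal inequality needed is a union bound for the Fourier transform of the noise.
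3. With Taylor's remainder in integral form, the rest involves only moments at fixed points. These are read off from the covariance of the periodogram.

Several ingredients are borrowed. Localizing a frequency to within $o(1/T)$ and then expanding the derivative of the criterion is the classical first-order scheme of Walker [10], Hannan [5] and Quinn and Thomson [8]; see also Lévy-Leduc, Moulines and Roueff [7]. The decomposition (6) is the one used in [1]. The final algebra appears in [1] and [2], and the third-moment cancellation in Lemma 3(c) has a counterpart for the shift model in [2], Section 2.

*Structure of the paper.* Section 2 recalls the estimator and rescales the problem. Section 3 states the theorem, reduces it to the lemmas of Section 4 and discusses the two implicit conditions. No result of [1] is used.

## 2. Penalized maximum likelihood estimator

Let $\lambda_k=\lambda_{-k}\in[0,1]$ be weights with $\lambda_0=0$ and $\lambda_1=1$. Following [1], set

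$$L(\tau)=\sum_{k\ge1}\frac{\lambda_k}{T}\Big|\int_{-T/2}^{T/2}e^{2i\pi kt/\tau}dx(t)\Big|^2,\qquad e_T=\min\Big\{\tau\in\Theta:\ L(\tau)\ge(1-\log^{-1/4}T)\sup_\Theta L\Big\}.\tag{3}$$

The estimator $\theta^*$ of [1] and its untruncated version $\theta^\circ$ are

$$\theta^*=\mathop{\rm Arg\,max}_{\tau\in\Theta,\ |e_T/\tau-1|<1/4}L(\tau),\qquad \theta^\circ=\mathop{\rm Arg\,max}_{\tau>0,\ |e_T/\tau-1|<1/4}L(\tau).\tag{4}$$

If a maximizer does not exist or is not unique, any measurable choice in the closure of the search interval is allowed.

We measure frequencies in cycles per observation window. Put

$$n=T/\theta,\qquad \varepsilon=T^{-1/2},\qquad \phi(z)=\int_{-1/2}^{1/2}e^{-2i\pi zs}ds=\frac{\sin\pi z}{\pi z},\qquad K=\phi^2.$$

Integration by parts gives $\phi^{(j)}(z)=O((1+|z|)^{-1})$, hence $K^{(j)}(z)=O((1+|z|)^{-2})$, for each $j\ge0$. Also $K''(0)=-2\pi^2/3$.

In terms of the Brownian motion $B(s)=\varepsilon\{W(Ts)-W(-T/2)\}$, the Fourier transform of the data is

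$$y(z)=\frac1T\int_{-T/2}^{T/2}e^{-2i\pi zt/T}dx(t)=g(z)+\varepsilon\xi(z),\tag{5}$$

where

$$g(z)=\sum_{l\in\mathbb Z}c_l\phi(z-ln),\qquad \xi(z)=\int_{-1/2}^{1/2}e^{-2i\pi zs}dB(s).$$

The process $\xi$ is smooth, and the real and imaginary parts of $\xi^{(j)}(z)$ are centered Gaussian with variance at most $\pi^{2j}$. This justifies all differentiations under the expectation below. The rescaled criterion $M(\nu)=L(T/\nu)/T$ is

$$M(\nu)=\sum_{k\ge1}\lambda_k|y(k\nu)|^2=\Gamma(\nu)+X(\nu)+\Psi(\nu),\tag{6}$$

with

$$\Gamma(\nu)=\sum_{k\ge1}\lambda_k|g(k\nu)|^2,\quad X(\nu)=2\varepsilon\sum_{k\ge1}\lambda_k\operatorname{Re}\{\overline{g(k\nu)}\,\xi(k\nu)\},\quad \Psi(\nu)=\varepsilon^2\sum_{k\ge1}\lambda_k|\xi(k\nu)|^2.$$

## 3. Second-order asymptotics in the period model

We write $\|\cdot\|$ for the norm of $L^2[0,1]$ and $\|Y\|_2=(\mathbf EY^2)^{1/2}$ for a random variable. With sums over $\mathbb Z$, let

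$$Q=\|f'\|^2,\qquad \Lambda^2=\sum_k(2\pi k)^2\lambda_k^2,\qquad b=\sum_k(1-\lambda_k)(2\pi k)^2|c_k|^2,\qquad f_\lambda(u)=\sum_k\lambda_kc_ke^{2i\pi ku}.$$

Throughout, $T$ is large. The constants $C$ and the symbols $O$ and $o$ are deterministic and uniform over the $\theta$, $f$ and $\lambda$ allowed by the assumptions.

### 3.1. Assumptions on the model

The hypotheses of [1] are the following, for positive constants $\rho,\rho_1,C_0,C_1$.

- **(P)** $\alpha_T^{-1}=O(T)$ and $\beta_T=O(\log T)$.
- **(F)** $|c_1|^2\ge\rho$ and $\sum_k(2\pi k)^4|c_k|^2\le C_0$.
- **(W0)** $\lambda_k=0$ for $k\ge N=N_T$, where $N^4=o(T)$.
- **(W1)** $\Lambda\ge\rho_1\log^2T\,\max_{k\ge1}2\pi k\lambda_k$.
- **(W2)** $\sum_k\lambda_k(2\pi k)^4\le C_1T$.
- **(T)** $b^2=o(\|f'-f_\lambda'\|^2/\log T)$.

We read (F) as also requiring $c_0=O(1)$. This is used tacitly in [1], where $\sum_{k\in\mathbb Z}|c_k|$ is treated as bounded, and Section 3.3 shows that it cannot be omitted. By the Cauchy–Schwarz inequality,

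$$\sum_k(1+|k|)|c_k|\le C,\qquad 8\pi^2\rho\le Q\le C.\tag{7}$$

Put $\eta=\varepsilon\log^{1/2}T$. We have $\log^2T=O(\Lambda)$ by (W1) and $\Lambda=O(N^{3/2})$ by (W0). Together with (P), this gives the relations used to compare all error terms:

$$\eta=O(\varepsilon\Lambda^{1/4}),\qquad 1/n=O(\eta^2)=O(\varepsilon^2\Lambda^{1/2}),\qquad \varepsilon N^2=o(1),\qquad \varepsilon\Lambda=o(1).\tag{8}$$

### 3.2. Second-order asymptotics for the risk

The second-order term involves

$$R_T=R_T(f,\lambda)=\sum_k(2\pi k)^2\Big\{(1-\lambda_k)^2|c_k|^2+\frac{\lambda_k^2}{T}\Big\}=\|f'-f'_\lambda\|^2+\varepsilon^2\Lambda^2.$$

Since $\|f'-f'_\lambda\|^2\le\min(b,R_T)$, assumption (T) implies

$$b=o(1/\log T),\qquad b^2=o(R_T/\log T),\qquad R_T=o(1).\tag{9}$$

**Theorem 1.** *Assume* (P), (F), (W0)–(W2) *and* (T). *There is a constant $D$ such that*

$$\mathbf E_{\theta,f}\big((\theta^*-\theta)^2I_T(f,\theta)\big)=1+\{1+O(\log^{-1/2}T)\}\frac{R_T(f,\lambda)}{\|f'\|^2},\tag{10}$$

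*uniformly in $f$ and in all $\theta\in\Theta$ at distance at least $D\theta^2T^{-3/2}\log^{1/2}T$ from the endpoints of $\Theta$. Uniformly over the whole of $\Theta$, relation* (10) *holds with $\le$ for $\theta^*$ and with equality for $\theta^\circ$.*

*Remark 1.* In [1] the factor in braces is $1+o(1)$, and the endpoints are not excluded. However, the risk of $\theta^*$ at an endpoint is at most $1/2+o(1)$, so the equality cannot hold there. Section 3.3 proves this and shows that the excluded layer cannot in general be made thinner by more than a constant factor.

**Proof of Theorem 1.** Lemmas 1 and 2 provide an event $\mathcal A$, with $\mathbf P(\mathcal A^c)=O(T^{-20})$, on which

$$\theta^\circ=\frac{T}{n+\hat u},\qquad |\hat u|\le C\eta,\qquad \theta^*\text{ is the point of }\Theta\text{ nearest to }\theta^\circ.\tag{11}$$

Both normalized losses are always at most $C\beta_T^2\alpha_T^{-4}T^3=O(T^8)$. So $\mathcal A^c$ contributes $O(T^{-12})$ to the risks, which is negligible because $R_T\ge1/T$. On $\mathcal A$,

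$$|\theta^*-\theta|\le|\theta^\circ-\theta|\le D\theta^2T^{-3/2}\log^{1/2}T$$

for a suitable $D$, and $\theta^*=\theta^\circ$ if $\theta$ is at least that far from the endpoints. It therefore suffices to treat $\theta^\circ$.

If $p$ is continuous and $1$-periodic, then $p-\int_0^1p$ has a periodic primitive, and one integration by parts gives

$$\int_{-1/2}^{1/2}s^2p(ns)\,ds=\frac1{12}\int_0^1p+O\Big(\frac{\sup|p|}{n}\Big).\tag{12}$$

Taking $p=f'^2$ yields $I_T=T^3\theta^{-4}\{Q/12+O(1/n)\}$. Thus, on $\mathcal A$,

$$(\theta^\circ-\theta)I_T^{1/2}=-(Q/12)^{1/2}\,\varepsilon^{-1}\hat u\,\{1+O(1/n)\}.\tag{13}$$

The second moment of $\hat u$ is computed in Lemma 4. It gives

$$\mathbf E\big((\theta^\circ-\theta)^2I_T\big)=\frac{Q(Q-2b+R_T)}{(Q-b)^2}+O(\varepsilon^2\Lambda^{7/4})=1+\frac{QR_T-b^2}{(Q-b)^2}+O(\varepsilon^2\Lambda^{7/4}).$$

By (9), the last fraction is $\{1+o(1/\log T)\}R_T/Q$. Finally, $\varepsilon^2\Lambda^{7/4}\le\Lambda^{-1/4}R_T=O(R_T\log^{-1/2}T)$. $\square$

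### 3.3. Necessity of the two implicit conditions

This subsection is not needed for the proof of Theorem 1.

*The endpoints.* Let $Y=(\theta^\circ-\theta)I_T^{1/2}$. By (13), Lemma 3(a) and (22) below, the standard normal variable $G=-Z/\|Z\|_2$ satisfies

$$\|(Y-G)\mathbf 1_{\mathcal A}\|_2=O(b+\varepsilon\Lambda)=o(1).$$

If $\theta=\beta_T$, then by (11) the loss of $\theta^*$ on $\mathcal A$ is at most $\min(Y,0)^2$. Its risk is therefore at most $1/2+o(1)$. The case $\theta=\alpha_T$ is symmetric.

Next take a sinusoid $f$ and $\lambda_k=\mathbf 1\{0<|k|<\log^5T\}$, so that $b=0$ and $R_T=\varepsilon^2\Lambda^2=T^{-1+o(1)}$. Suppose that $(\beta_T-\theta)I_T^{1/2}\le a=\frac12\log^{1/2}T$. On $\mathcal A\cap\{Y>a+1\}$, truncation lowers the loss by at least $1$. By Chebyshev's inequality, this event has probability at least

$$\mathbf P(G>a+2)-O(R_T)=T^{-1/8+o(1)}.$$

This is much larger than $R_T$, so the equality in (10) fails for such $\theta$.

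*The mean of $f$.* Take $\Theta=[1,10]$ and $\theta=2$, fix a large $T$ and let $c_0\to\infty$. Almost surely, $c_0^{-2}M(T/\tau)\to\sum_{k\ge1}\lambda_kK(kT/\tau)$ uniformly on $\Theta$. For $\tau\le5$ the limit is at most $25/(6T^2)$. It is at least $81/(\pi^2T^2)$ at any $\tau\in[9,10]$ with $T/\tau\in\mathbb Z+\frac12$. Hence $e_T\ge5$ and $\theta^*\ge4$ for large $c_0$, and the lower limit of the risk is at least $4I_T$. So (10) cannot be uniform over unbounded $c_0$.

## 4. Proof of the lemmas

For $k\in\mathbb Z$, $|v|\le n/2$ and $j\le3$, the decay of $\phi^{(j)}$ and (7) give

$$g^{(j)}(kn+v)=c_k\phi^{(j)}(v)+O(1/n).\tag{14}$$

This leads us to compare the criterion near $n$ with

$$m(u)=\sum_{k\ge1}\lambda_k|c_k|^2K(ku).$$

The function $m$ is even, and $m^{(4)}$ is bounded by (F). Hence

$$m'(0)=0,\qquad -m''(0)=\frac{Q-b}{12}\ge6\rho,\qquad |m'''(u)|\le C|u|.\tag{15}$$

### 4.1. Behavior of the criterion on a good event

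**Lemma 1.** *For a large enough constant $D_0$, the event*

$$\mathcal A=\big\{|\xi^{(j)}(z)|\le D_0\log^{1/2}T\ \text{ for all } z\in[0,T^3] \text{ and } j=0,1,2\big\}$$

*satisfies $\mathbf P(\mathcal A^c)=O(T^{-20})$.*

**Proof.** A grid of mesh $T^{-4}$ in $[0,T^3]$ has $O(T^7)$ points. For large $D_0$, the Gaussian tail bound and a union bound give the inequalities on the grid, with $D_0/2$ in place of $D_0$, outside an event of probability $O(T^{-20})$. Integration by parts gives $|\xi^{(j+1)}|\le CT^3\sup|B|$ on $[0,T^3]$. So $\xi^{(j)}$ varies by at most $C$ between grid points unless $\sup|B|>T$, which has probability at most $2e^{-T^2/2}$. $\square$

On $\mathcal A$, for $j\le2$, $|v|\le n/2$ and $kn+v\in[0,T^3]$, relations (5) and (14) give

$$y^{(j)}(kn+v)=c_k\phi^{(j)}(v)+O(\eta).\tag{16}$$

**Lemma 2.** *On $\mathcal A$, the maximizers in* (4) *exist and are unique,* (11) *holds, and $M'(n+\hat u)=0$.*

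**Proof.** *Step 1: a global inequality.* Let $z\in[T/(2\beta_T),T^3]$. We claim that

$$|y(z)|^2=\sum_{l\ge1}|c_l|^2K(z-ln)+O(\eta).$$

Indeed, by (16), $|y(z)|^2=|c_l|^2K(z-ln)+O(\eta)$ for the integer $l\ge0$ nearest to $z/n$. The other indices contribute $O(n^{-2})$ in total, and the omitted term $|c_0|^2K(z)$ is $O(z^{-2})=O(\eta)$.

Now let $\nu\in[T/(2\beta_T),2T/\alpha_T]$. Then $N\nu\le T^3$, and summing over $z=k\nu$ gives

$$M(\nu)=\sum_{l\ge1}|c_l|^2w_l(\nu)+O(N\eta),\qquad w_l(\nu)=\sum_{k\ge1}\lambda_kK(k\nu-ln).$$

The coefficients $w_l$ have three properties.

- $w_l(n)\ge\lambda_l$, by keeping only $k=l$.
- $w_l(\nu)\le1+O(N\nu^{-2})$, since at most one $k$ has $|k\nu-ln|<\nu/2$.
- If $\nu\ge3n/4$, then $w_1(\nu)=K(\nu-n)+O(Nn^{-2})$, since $k\nu-n\ge n/2$ for $k\ge2$.

All the error terms are $o(1/\log T)$, and so is $\sum_{l\ge1}(1-\lambda_l)|c_l|^2\le b$. Therefore $\rho/2\le M(n)\le C$ and

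$$M(\nu)\le M(n)-\rho\{1-K(\nu-n)\}\mathbf 1\{\nu\ge3n/4\}+o(1/\log T).\tag{17}$$

*Step 2: localization.* Outside any neighborhood of $0$, the function $K$ stays bounded away from $1$. So (17) shows that

$$\nu\ge3n/4\ \text{ and }\ M(\nu)\ge M(n)-o(1)\quad\Longrightarrow\quad\nu=n+o(1).\tag{18}$$

It also shows that $\tau=\theta$ satisfies the inequality in (3). Hence $\bar\nu=T/e_T\ge n$. Since $M(\bar\nu)\ge(1-\log^{-1/4}T)M(n)$, (18) gives $\bar\nu=n+o(1)$.

In the variable $\nu$, the search interval for $\theta^\circ$ is $(3\bar\nu/4,5\bar\nu/4)$. It contains $[n-1,n+1]$ and lies in $[3n/4,2n]$. The point $n$ is admissible in both problems (4). By (18) again, for any fixed $\delta\in(0,1]$, both maximizations may be restricted to $[n-\delta,n+\delta]$.

*Step 3: concavity.* For $|u|\le1$ and $k<N$ we have $|ku|\le n/2$. So (16) and Leibniz's rule give, for $j=1,2$,

$$M^{(j)}(n+u)=m^{(j)}(u)+O\Big(\eta\sum_{k\ge1}\lambda_kk^j(|c_k|+\eta)\Big).$$

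For $j=2$ the error is $O(\eta N+\eta^2N^3)=o(1)$. By (15), there is a constant $\delta\in(0,1]$ such that $M''\le-\rho$ on $[n-\delta,n+\delta]$.

For $j=1$, Hölder's inequality and (W2) give

$$\sum_{k\ge1}\lambda_kk\le\Big(\sum_{k\ge1}\lambda_kk^4\Big)^{1/4}N^{3/4}=O(T^{7/16})=o(1/\eta),$$

so that $M'(n)=O(\eta)$. Thus $M'$ has a unique zero $n+\hat u$ in $[n-\delta,n+\delta]$, and $|\hat u|\le|M'(n)|/\rho\le C\eta$. On this interval, $M$ increases up to $n+\hat u$ and decreases afterwards, which proves (11). $\square$

### 4.2. Moments of the derivatives

Let $h=-\Gamma''(n)$, and consider the centered Gaussian variable

$$Z=2\varepsilon\sum_{k\ge1}\lambda_kk\operatorname{Re}\{\overline{c_k}\,\xi'(kn)\}=\varepsilon\int_{-1/2}^{1/2}sf'_\lambda(ns)\,dB(s).$$

The first expression and (7) show that $|Z|\le C\eta$ on $\mathcal A$. Define $U=\Gamma'(n)+X'(n)-Z$ and $V=X''(n)+\Psi''(n)$, so that

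$$M'(n)=Z+\Psi'(n)+U,\qquad M''(n)=-h+V.\tag{19}$$

We use the formula of Isserlis [6]: for centered, jointly Gaussian variables,

$$\mathbf E(G_1G_2G_3G_4)=\mathbf E(G_1G_2)\mathbf E(G_3G_4)+\mathbf E(G_1G_3)\mathbf E(G_2G_4)+\mathbf E(G_1G_4)\mathbf E(G_2G_3).$$

It extends to complex variables by multilinearity.

**Lemma 3.** *The following estimates hold.*

(a) $12h=Q-b+O(\varepsilon^2\Lambda)$, $\quad12\,\mathbf EZ^2=\varepsilon^2\|f'_\lambda\|^2+O(\varepsilon^4\Lambda)$, $\quad12\,\mathbf E\Psi'(n)^2=\varepsilon^4\Lambda^2+O(\varepsilon^4)$.

(b) $\|U\|_2=O(\varepsilon^2\Lambda^{1/2})$, $\quad\|V\|_2=O(\varepsilon\Lambda^{1/2})$, $\quad\|M'''(n+u)\|_2=O(|u|+\varepsilon\Lambda)$ *for* $|u|\le1$.

(c) $\mathbf E(Z\Psi'(n))=0$, $\quad\mathbf E(ZU)=O(\varepsilon^4\Lambda)$, $\quad\mathbf E(Z^2V)=O(\varepsilon^4)$.

**Proof.** *The terms $\Gamma$ and $X$.* Let $s_j=\sum_{k\ge1}\lambda_kk^j(|c_k|+1/n)$. By (F), (7), (8) and the Cauchy–Schwarz inequality,

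$$s_1\le C+N^2/n=O(1),\qquad s_3\le C\Lambda+N^4/n=O(\Lambda),\qquad s_2\le(s_1s_3)^{1/2}=O(\Lambda^{1/2}).$$

For $|u|\le1$ and $j=1,2,3$, Leibniz's rule, (14) and the triangle inequality give

$$\Gamma^{(j)}(n+u)=m^{(j)}(u)+O(s_j/n),\qquad\|X^{(j)}(n+u)\|_2=O(\varepsilon s_j).\tag{20}$$

With (15) and (8), this gives the estimate of $h$ and also $\Gamma'(n)=O(1/n)$. The estimate of $\mathbf EZ^2$ is (12) with $p=(f'_\lambda)^2$. Since $\phi(0)=1$ and $\phi'(0)=0$, (14) shows that

$$X'(n)-Z=\varepsilon\sum_{k\ge1}\lambda_kk\operatorname{Re}\{d_k\xi(kn)+d'_k\xi'(kn)\},\tag{21}$$

with deterministic $d_k,d'_k=O(1/n)$. Hence $\|U\|_2=O((1+\varepsilon N^2)/n)=O(\varepsilon^2\Lambda^{1/2})$.

*The term $\Psi$.* We have $\overline{\xi(z)}=\xi(-z)$ and $\mathbf E(\xi(z)\xi(z'))=\phi(z+z')$. Isserlis' formula gives

$$\mathbf E\big(|\xi(z)|^2|\xi(z')|^2\big)=1+K(z-z')+K(z+z').$$

Differentiate $j$ times in each variable, where $j=1,2,3$. For $|\nu-n|\le1$ we obtain

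$$\begin{aligned}\mathbf E\Psi^{(j)}(\nu)^2&=\varepsilon^4\sum_{k,l\ge1}\lambda_k\lambda_l(kl)^j\big\{(-1)^jK^{(2j)}((k-l)\nu)+K^{(2j)}((k+l)\nu)\big\}\\&=\varepsilon^4\big\{(-1)^jK^{(2j)}(0)+O(Nn^{-2})\big\}\sum_{k\ge1}\lambda_k^2k^{2j}.\end{aligned}$$

The second line uses the decay of $K^{(2j)}$ and $(\sum_{k\ge1}\lambda_kk^j)^2\le N\sum_{k\ge1}\lambda_k^2k^{2j}$.

For $j=1$ this equals $\varepsilon^4\Lambda^2/12+O(\varepsilon^4)$. For $j=2$ it is $O(\varepsilon^2)$, by (W2). For $j=3$ it is $O(\varepsilon^4N^4\Lambda^2)=O(\varepsilon^2\Lambda^2)$. Together with (20) and (15), this completes (a) and (b).

*Correlations with $Z$.* Under $B\mapsto-B$, the variables $Z$ and $X$ change sign and $\Psi$ does not. So $Z\Gamma'(n)$, $Z\Psi'(n)$ and $Z^2X''(n)$ have mean zero. For the two remaining terms, note that $\mathbf E(Z\xi(z))=\varepsilon q(z)$, where

$$q(z)=\int_{-1/2}^{1/2}sf'_\lambda(ns)e^{-2i\pi zs}ds=-\sum_{l\in\mathbb Z}\lambda_l\,l\,c_l\,\phi'(z-ln).$$

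As in (14), the bound (7) gives $q^{(j)}(kn)=O(k|c_k|+1/n)$ for $k\ge1$ and $j\le2$. By (21),

$$\mathbf E(ZU)=O(\varepsilon^2s_2/n)=O(\varepsilon^4\Lambda).$$

Isserlis' formula also gives $\mathbf E(Z^2|\xi(z)|^2)=\mathbf EZ^2+2\varepsilon^2|q(z)|^2$. Therefore, by (F),

$$\mathbf E(Z^2\Psi''(n))=2\varepsilon^4\sum_{k\ge1}\lambda_kk^2(|q|^2)''(kn)=O\Big(\varepsilon^4\sum_{1\le k<N}k^2(k|c_k|+1/n)^2\Big)=O(\varepsilon^4).\qquad\square$$

### 4.3. Conclusion of the proof

**Lemma 4.** *As $T\to\infty$,*

$$\mathbf E(\hat u^2\mathbf 1_{\mathcal A})=12\varepsilon^2\Big\{\frac{Q-2b+R_T}{(Q-b)^2}+O(\varepsilon^2\Lambda^{7/4})\Big\}.$$

**Proof.** Write $\mathbf E_{\mathcal A}Y=\mathbf E(Y\mathbf 1_{\mathcal A})$ and $\|Y\|_{\mathcal A}=\|Y\mathbf 1_{\mathcal A}\|_2$. By the triangle inequality, $Z$, $\Psi'(n)$, $U$ and $V$ have $L^p$ norms $O(\varepsilon s_2+\varepsilon^2N^3+1/n)=O(1)$ for each finite $p$. By Lemma 1 and the Cauchy–Schwarz inequality, replacing $\mathbf E$ with $\mathbf E_{\mathcal A}$ in Lemma 3(a) and (c) thus costs only $O(T^{-10})$.

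On $\mathcal A$, Taylor's formula reads $0=M'(n)+\hat uM''(n)+r$, where

$$|r|=\Big|\int_0^{\hat u}(\hat u-u)M'''(n+u)\,du\Big|\le C\eta\int_{-C\eta}^{C\eta}|M'''(n+u)|\,du.$$

Minkowski's inequality and Lemma 3(b) give $\|r\|_{\mathcal A}=O(\eta^2\varepsilon\Lambda)=O(\varepsilon^3\Lambda^{3/2})$. By (19),

$$\Delta:=h\hat u-Z=\Psi'(n)+U+\hat uV+r.$$

Since $|\hat u|\le C\eta$, Lemma 3 and (8) yield

$$\|\Delta-\Psi'(n)\|_{\mathcal A}=O(\varepsilon^2\Lambda^{3/4}),\qquad\text{hence}\qquad\mathbf E_{\mathcal A}\Delta^2=\frac{\varepsilon^4\Lambda^2}{12}+O(\varepsilon^4\Lambda^{7/4}).\tag{22}$$

It remains to show that $\Delta$ is almost orthogonal to $Z$. By Lemma 3(a) and (15), $h$ is bounded away from zero. Substituting $\hat u=(Z+\Delta)/h$ in the term $\hat uV$ gives

$$\mathbf E_{\mathcal A}(Z\Delta)=\mathbf E_{\mathcal A}\big(Z\Psi'(n)+ZU+h^{-1}Z^2V\big)+\mathbf E_{\mathcal A}\big(Z\{h^{-1}\Delta V+r\}\big).$$

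The first expectation is $O(\varepsilon^4\Lambda)$ by Lemma 3(c). As $|Z|\le C\eta$ on $\mathcal A$, the second is at most

$$C\eta\big(\|\Delta\|_{\mathcal A}\|V\|_2+\|r\|_{\mathcal A}\big)=O(\eta\,\varepsilon^3\Lambda^{3/2})=O(\varepsilon^4\Lambda^{7/4})$$

in absolute value. Consequently,

$$h^2\,\mathbf E_{\mathcal A}\hat u^2=\mathbf E_{\mathcal A}(Z+\Delta)^2=\frac{\varepsilon^2}{12}\big(\|f'_\lambda\|^2+\varepsilon^2\Lambda^2\big)+O(\varepsilon^4\Lambda^{7/4}).$$

The identity $\lambda_k^2=1-2(1-\lambda_k)+(1-\lambda_k)^2$ shows that $\|f'_\lambda\|^2+\varepsilon^2\Lambda^2=Q-2b+R_T$. Dividing by $h^2$ and using $12h=Q-b+O(\varepsilon^2\Lambda)$ proves the lemma. $\square$

## References

[1] Castillo, I. (2007). Semi-parametric second-order efficient estimation of the period of a signal. *Bernoulli* **13** 910–932. arXiv:0711.3955.

[2] Dalalyan, A.S., Golubev, G.K. and Tsybakov, A.B. (2006). Penalized maximum likelihood and semiparametric second-order efficiency. *Ann. Statist.* **34** 169–201.

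[3] Gassiat, E. and Lévy-Leduc, C. (2006). Efficient semiparametric estimation of the periods in a superposition of periodic functions with unknown shape. *J. Time Ser. Anal.* **27** 877–910.

[4] Golubev, G.K. (1988). Estimation of the period of a signal with an unknown form against a white noise background. *Problems Inform. Transmission* **24** 288–299.

[5] Hannan, E.J. (1973). The estimation of frequency. *J. Appl. Probab.* **10** 510–519.

[6] Isserlis, L. (1918). On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables. *Biometrika* **12** 134–139.

[7] Lévy-Leduc, C., Moulines, E. and Roueff, F. (2008). Frequency estimation based on the cumulated Lomb–Scargle periodogram. arXiv:0801.0158.

[8] Quinn, B.G. and Thomson, P.J. (1991). Estimating the frequency of a periodic function. *Biometrika* **78** 65–74.

[9] Serra, P. (2026). A semi-parametric Bernstein–von Mises theorem at rate $n^{-3/2}$ for frequency estimation. arXiv:2611.00821.

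[10] Walker, A.M. (1971). On the estimation of a harmonic component in a time series with stationary independent residuals. *Biometrika* **58** 21–36.
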